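# Totally periodic pseudo-Anosov flows are model flows: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbot and Fenley proved that every totally periodic pseudo-Anosov flow on a graph manifold is topologically equivalent to one of their model flows. We give a proof that puts no surface in good position with respect to the given flow and does not code its orbits. A count modulo 2 extracts a model from the orbit space. We then map the orbit space of the model to that of the given flow by a locally injective map, and a covering argument finishes the proof.

## 1. Introduction

As in [BF15], $M$ is a closed, connected, orientable graph manifold. Put $\Gamma=\pi_1(M)$. A pseudo-Anosov flow on $M$ is *totally periodic* if every JSJ piece has a Seifert fibration whose regular fibre is, up to nonzero powers, freely homotopic to a closed orbit. A *topological equivalence* is a homeomorphism taking oriented orbits to oriented orbits. Model flows are recalled in §2.

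**Theorem** (Barbot–Fenley [BF15, Main Theorem]). *Every totally periodic pseudo-Anosov flow $\Phi$ on $M$ is topologically equivalent to a model pseudo-Anosov flow.*

The flow need not be transitive. Singular orbits, exceptional fibres, non-orientable foliations and non-orientable base orbifolds are all allowed.

**Previous work.** The only complete proof I know is the original one, which has four stages.

1. Each piece is represented by a spine of Birkhoff annuli [BF13, Theorem F].
2. The spines are made disjoint, and the JSJ tori are made embedded and transverse to $\Phi$ [BF15, §3].
3. Orbits are coded by the lifted tori they cross. One shows that itineraries determine orbits, that all admissible itineraries occur, and that the resulting bijection of orbit spaces is continuous [BF15, §§4–5].
4. Results of Haefliger, Ghys and Barbot turn this bijection into an equivalence, and $\Phi$ is matched with a model [BF15, §§5–6].

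The book [BM, §6.5.4] outlines the same argument. The later uniqueness theorems for gluings, by Béguin–Yu [BY] and Barthelmé–Paulet [BP], start from tori already in good position and give an equivalence only for transitive flows.

**What is new.** The new contribution is the proof, which rests on two observations.

- *Local injectivity suffices* (Lemma 1). An equivariant, continuous, locally injective map between orbit spaces already comes from an equivalence. So we need to know how orbits pass between pieces only in the model, where it is evident. Stage 3 reduces to matching dense subsets of lines.
- *A parity count replaces stages 1 and 2* (Proposition 3). All we need about $\Phi$ is that certain lozenges each lie in two scalloped regions. This holds because the boundary of a surface is zero in homology mod 2.

We quote only general facts about orbit spaces and Seifert manifolds, and the construction of the models. The original proof relies on these too. We use neither the spine theorem nor any result proved in [BF15].

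Several ideas are borrowed. The averaging in Lemma 1 is that of Ghys [Gh] and Barbot [Ba]. Lemma 2 is close to the proper discontinuity statements of [BFM2]. The picture in Proposition 3 is known from [BF15, §3], and is called a tree of scalloped regions in [BFrM, BFM1]. Lemma 6 streamlines the order argument of [BF15, §5].

## 2. Background

### Orbit spaces

Pseudo-Anosov flows are meant in the usual topological sense [BM, §1.1]. In particular they are expansive and have no 1-prongs. Facts (F1)–(F5) hold for every such flow on a closed 3-manifold. General references are [BF13, §2] and [BM].

**(F1) The orbit space** [FM]. The lifted flow on $\widetilde M$ is conjugate to the translation flow on $\mathcal O\times\mathbb R$, where $\mathcal O$ is a plane. Write $\pi:\widetilde M\to\mathcal O$ for the projection. The group $\Gamma$ is torsion-free. It acts on $\mathcal O$ preserving the stable and unstable foliations, and preserving orientation if $M$ is orientable. A stable leaf $s(x)$ and an unstable leaf $u(y)$ meet at most once. A disc bounded by four leaf arcs, alternately stable and unstable, is a *rectangle*: it is foliated like $[0,1]^2$. We draw stable leaves vertically.

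**(F2) Uniform contraction.** Let $Q\subset\mathcal O$ be a rectangle, $K\subset\pi^{-1}(Q)$ a compact set, and $\varepsilon>0$. There is $t_0$ such that, if $p\in K$ and $y\in Q\cap s(\pi p)$, then $\Phi^t(p)$ is within $\varepsilon$ of the orbit $y$ for all $t\ge t_0$. The same holds for unstable leaves and $t\le -t_0$. Distances are lifted from $M$.

**(F3) Periodic points.** The stabilizer of a point of $\mathcal O$ is trivial or infinite cyclic. In the second case the point is *periodic*. A leaf contains at most one periodic point. If $g\ne1$ fixes $a$, it moves the orbit $a$ either forward or backward along itself. If forward, $g$ moves all points of a $g$-invariant unstable half-leaf at $a$ toward $a$, and all points of a $g$-invariant stable half-leaf away from $a$.

A *lozenge* is the interior of a foliated embedding of $[0,1]^2\setminus\{(0,1),(1,0)\}$ in $\mathcal O$ whose four sides are entire half-leaves. Its *corners* are the images of $(0,0)$ and $(1,1)$. Each quadrant at a point contains at most one lozenge with that corner. An element that fixes a lozenge and its corners acts on it as a product map, so (F3) gives:

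$$\text{if } g\neq 1 \text{ fixes a lozenge and its corners, it moves one corner forward and the other backward.}\tag{1}$$

**(F4) Trees of lozenges** [Fe95, Fe99; BF13, §2]. Suppose that a nontrivial power of $h\in\Gamma$ has a fixed point. Then the points fixed by nontrivial powers of $h$ are the vertices of a tree $C(h)$, whose edges are the lozenges joining them.

A *grid*, usually called a scalloped region, is an open set $U\subset\mathcal O$ with a foliated homeomorphism to $\mathbb R^2$ such that:

- each *column* $(n,n+1)\times\mathbb R$ is a lozenge, whose stable sides are its two boundary lines;
- each *row* $\mathbb R\times(n,n+1)$ is a lozenge, whose unstable sides are its two boundary lines.

**(F5) Two invariant lines** [BF13, Lemma 5.5; see also BFM1, §2]. Let $h,k$ be independent elements of a subgroup $A\cong\mathbb Z^2$ of $\Gamma$. Suppose that $A$ acts cocompactly by translations on a line in $C(h)$ and on a line in $C(k)$. Then the lozenges of one line are the columns of a grid, and those of the other are its rows.

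### Model flows

We recall the construction of [BF13, §8], as summarized in [BF15, §6.1].

The *block* is $B=[-1,1]\times\mathbb R/\mathbb Z\times[-1,1]$, with coordinates $(x,y,z)$. It carries an explicit flow depending on a parameter $\lambda$. The circles $\{x=\pm1,\ z=0\}$ are closed orbits, called *vertical*, and they run in opposite $y$-directions. They cut the faces $x=\pm1$ into four *walls*. Orbits in the two *stable* walls ($z\le0$) converge to the vertical orbits in the future. Orbits in the two *unstable* walls ($z\geq 0$) do so in the past. Every other orbit crosses from the entrance $z=-1$ to the exit $z=1$.

A *fat graph* is a finite graph $X$ in a compact surface $\Sigma$ that deformation retracts to it. It is *admissible* if:

- all valences are even;
- the components of $\partial\Sigma$ are labelled entrance or exit, and each edge has one side of each kind;
- each boundary loop has an even number of edges.

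A model is built in three steps.

1. For each of finitely many admissible fat graphs $X$, take one block per edge. Glue the walls in pairs as $X$ prescribes, by $(y,z)\mapsto(\pm y,z)$, with the sign that matches the directions of the vertical orbits. This gives a circle bundle $N(X)$ over $\Sigma$.
2. Do Dehn surgery on the vertical orbits, with any meridians other than the fibre. The surgery is Fried's [Fr], so the flow is unchanged off these orbits.
3. Glue exit tori to entrance tori by linear maps that do not match the fibres.

**(F6)** [BF13, Theorem G and §8]. For large $\lambda$ the resulting flow is pseudo-Anosov, provided no vertical orbit is 1-pronged after surgery. The local stable and unstable half-leaves of the vertical orbits are the walls.

## 3. Two general lemmas

**Lemma 1.** *Let $\Psi$ and $\Phi$ be pseudo-Anosov flows on closed manifolds $M'$ and $M$, with both fundamental groups identified with $\Gamma$. Let $D:\mathcal O'\to\mathcal O$ be an equivariant, continuous, locally injective map between their orbit spaces. Suppose that some $g\in\Gamma$ fixes a point $a'$ and moves both $a'$ and $D(a')$ forward. Then there is a topological equivalence $M'\to M$ with an equivariant lift inducing $D$.*

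*Proof.* Write $\widetilde M=\mathcal O\times\mathbb R$. Equivariant continuous maps $F:\widetilde M'\to\widetilde M$ of the form $F(p)=(D\pi'(p),f(p))$ are the sections of a principal $\mathbb R$-bundle over $M'$, so one exists. It is proper, because both actions of $\Gamma$ are proper and cocompact.

Choose a compact set $K$ with $\Gamma K=\widetilde M'$. The set $F^{-1}(F(K))$ is compact, so by (F1) it is disjoint from $\Psi^T(K)$ for some $T>0$. Thus $f(\Psi^Tp)\ne f(p)$ for $p\in K$, and by equivariance for all $p$. By connectedness, $f(\Psi^Tp)-f(p)$ has constant sign. Put
$$\bar F(p)=\Big(D\pi'(p),\ \frac1T\int_0^T f(\Psi^tp)\,dt\Big).$$
This map is equivariant, since $\Gamma$ preserves time along orbits. The derivative of its second coordinate along $\Psi$ is $(f(\Psi^Tp)-f(p))/T$. Hence $\bar F$ is strictly monotone on every orbit, always in the same sense. It is increasing, because it commutes with $g$ on the orbit $a'$.

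Since $D$ is locally injective, so is $\bar F$. By invariance of domain, $\bar F$ descends to a local homeomorphism $M'\to M$, which is a covering because $M'$ is compact. It induces an isomorphism of fundamental groups, so it is a homeomorphism. ∎

**Lemma 2.** *If $V\subset\mathcal O$ is open and nonempty and $Q$ is a rectangle, then $gV\subset Q$ for only finitely many $g\in\Gamma$.*

*Proof.* Suppose that $g_nV\subset Q$ for distinct $g_n$. Choose $p\in\pi^{-1}(V)$, a compact set $K$ with $\pi(K)=Q$, and times $t_n$ with $p_n=g_n\Phi^{t_n}(p)\in K$. Since $\Gamma$ acts properly on $\widetilde M$, we have $|t_n|\to\infty$. After passing to a subsequence and possibly reversing time, assume $t_n\to+\infty$.

Take $y\in V\cap u(\pi p)$ with $y\neq\pi p$. By (F2), the distance from $\Phi^{-t_n}(p_n)=g_np$ to the orbit $g_ny$ tends to $0$. But this equals the distance from $p$ to the orbit $y$, which is positive. ∎

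## 4. The lozenges of a totally periodic flow

From now on $\Phi$ is totally periodic. A pseudo-Anosov flow on a closed Seifert manifold or a torus bundle is, up to finite covers, a geodesic flow or a suspension [BF13, Theorems A and B]. Such flows are not totally periodic. So every JSJ piece of $M$ has boundary, and none is $T^2\times I$.

Let $\mathcal T$ be the Bass–Serre tree of the JSJ decomposition, with vertex groups $G_v$ and edge groups $G_e\cong\mathbb Z^2$. Fix a periodic fibration on each piece, and let $H_v=\langle h_v\rangle\lhd G_v$ be the fibre subgroup. For each edge $e$ at $v$ we have $H_v\subset G_e$ and $G_e/H_v\cong\mathbb Z$. By minimality of the decomposition, $H_v\cap H_w=1$ when $v$ and $w$ are adjacent.

Put $C_v=C(h_v)$, so that $gC_v=C_{gv}$. In the rest of the paper, corners and lozenges in $\mathcal O$ are always vertices and edges of these trees.

**Proposition 3.**

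(a) *Distinct trees $C_v$ have no common vertex. The group $G_v$ acts on $C_v$ without inversions. The stabilizer in $G_v$ of a lozenge of $C_v$, or of one of its sides, is $H_v$.*

(b) *There are an invariant orientation of $\mathcal T$ and an equivariant family of grids $U_e$ with the following property. If $e$ goes from $w$ to $v$, the columns of $U_e$ form a line $\ell(v,e)\subset C_v$ and its rows form a line $\ell(w,e)\subset C_w$. The unit squares of the grids fall into finitely many $\Gamma$-orbits.*

(c) *Each lozenge $L$ is a column of $U_e$ for exactly one edge $e=e^-(L)$, and a row of $U_f$ for exactly one edge $f=e^+(L)$. Every quadrant at a vertex of $C_v$ contains a lozenge of $C_v$ with that corner. The graph $C_v/G_v$ is finite.*

*Proof.* **Step 1: stabilizers.** Suppose $g$ exchanges the corners of a lozenge. Since $g$ commutes with $g^2\neq1$, the element $g^2$ moves both corners in the same direction. This contradicts (1), so there are no inversions.

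An element of $G_v$ that preserves a lozenge of $C_v$, or a side, therefore fixes a corner and a half-leaf at that corner. As it preserves orientation, it preserves every quadrant there, and hence every lozenge there. By connectedness it acts trivially on $C_v$. So all these stabilizers equal the kernel $K_v$ of the action, which is cyclic by (F3).

**Step 2: grids.** Let $e$ join $v$ and $w$. An element $d\in G_e\setminus H_v$ fixes no vertex of $C_v$, since otherwise the stabilizer of that vertex would contain $\mathbb Z^2$. So $d$ has an axis $\ell(v,e)$ in $C_v$. The abelian group $G_e$ acts on this axis by translations. The element $h_v$ fixes it pointwise, since a power of $h_v$ fixes one of its vertices. In particular $H_v\subset K_v$.

Define $\ell(w,e)$ in the same way. By (F5), these two lines are the columns and rows of a grid $U_e$. Orient $e$ toward the vertex that supplies the columns, say $v$. Then $h_v$ preserves each column and shifts the rows, while $h_w$ preserves each row and shifts the columns. So $G_e$ acts freely on the unit squares of $U_e$, with finitely many orbits, and $U_e/G_e$ is a torus. This proves (b).

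**Step 3: the base orbifolds.** Suppose the piece of $v$ is the twisted $I$-bundle over the Klein bottle. Then an element $g\in G_v\setminus G_e$ normalizes $G_e$ and acts on it with determinant $-1$. It preserves $\ell(v,e)$, hence $U_e$, and so it reverses the orientation of the torus $U_e/G_e$. This contradicts (F1).

Thus all base orbifolds are hyperbolic. Consequently $G_v/H_v$ has no nontrivial finite normal subgroup, which gives $K_v=H_v$. It also follows that
$$G_e\cap G_f=H_v\quad\text{for distinct edges } e,f \text{ at } v. \tag{2}$$

If two distinct trees $C_v$ and $C_{v_1}$ shared a vertex, (F3) would give an element $k\ne1$ of $H_v\cap H_{v_1}$. Let $w$ be the neighbour of $v$ in the direction of $v_1$. Either $w=v_1$, or $k$ fixes two edges at $w$ and (2) applies. In both cases $k\in H_v\cap H_w=1$, a contradiction. This proves (a).

**Step 4: parity.** For a lozenge $L$ of $C_v$, let $n(L)$ be the number of edges $e$ at $v$ with $L\in\ell(v,e)$.

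Distinct edges $e,f$ at $v$ give distinct lines. Otherwise some $d\in G_e\setminus H_v$ would agree on the common line with an element of $G_f$. By (a) we would get $d\in G_f$, contradicting (2). Moreover, a line of columns is determined by any one of its lozenges, by repeatedly crossing stable sides. The same holds for rows and unstable sides. So $L$ is a column at most once and a row at most once, and $n(L)\le2$.

We claim that $n(L)$ is even. Choose a vertex $a$ of $C_v$. For $g\in G_v$, let $\chi(g)\in\mathbb Z/2$ count the edges of the orbit $G_vL$ on a path from $a$ to $ga$. Since $C_v$ is a tree, this does not depend on the path or on $a$, and $\chi$ is a homomorphism. It vanishes on every element that fixes a vertex. Hence it factors through the orbifold group $G_v/H_v$ and kills the torsion there.

Let $e_1,\dots,e_m$ represent the $G_v$-orbits of edges at $v$, and let $d_j$ generate $G_{e_j}/H_v$. With suitable choices, the standard relation of the orbifold group writes $d_1\cdots d_m$ as a product of commutators, squares and torsion elements. Therefore $\sum_j\chi(d_j)=0$.

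Computed along the axis, $\chi(d_j)$ counts the $G_{e_j}$-orbits of lozenges of $\ell(v,e_j)$ that belong to $G_vL$. So the sum counts the $G_v$-orbits of pairs $(e,L_1)$ with $L_1\in G_vL$ and $L_1\in\ell(v,e)$. The stabilizer $H_v$ of $L$ fixes every edge at $v$, so there are exactly $n(L)$ such orbits. This proves the claim.

Thus $n(L)>0$ implies that $L$ is both a column and a row. Then across each of its four sides lies another lozenge with $n>0$. Going around a corner of $L$, we find such a lozenge in every quadrant. Since $C_v$ is connected and contains some line $\ell(v,e)$, we get $n=2$ on all of $C_v$. Finally, $C_v/G_v$ is covered by the finitely many loops $\ell(v,e_j)/G_{e_j}$. This proves (c). ∎

## 5. A model with the same lozenges

**Proposition 4.** *There is a model pseudo-Anosov flow $\Psi$ on a manifold $M'$, with an identification $\pi_1(M')=\Gamma$, whose orbit space $\mathcal O'$ contains distinct points $a'$, lozenges $L'$ and grids $U'_e$ as follows. They are indexed equivariantly by the corners $a$, the lozenges $L$ and the edges $e$, and:*

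(i) *All incidences are preserved: the corners of each lozenge, the stable and unstable sides shared by lozenges, and the sequences of columns and rows of each grid. The lozenges at $a'$ occupy all its quadrants.*

(ii) *For a vertex $a$ of $C_v$, the element $h_v$ moves $a'$ forward if and only if it moves $a$ forward.*

(iii) *The union of the $U'_e$ is the complement of the points $a'$. The edges $e$ with $x\in U'_e$ form a sequence in which any two consecutive terms are $e^-(L),e^+(L)$ for some $L$ with $x\in L'$.*

We will not need to prove the analogue of (iii) for $\Phi$.

*Proof.* Carry out Steps 1–3 for one vertex $v$ in each $\Gamma$-orbit.

**Step 1: the fat graph.** For each lozenge $L$ of $C_v$, take a square $[-1,1]^2$ with coordinates $(x,z)$. Label the points $(\pm1,0)$ by the corners of $L$. Label the four half-sides issuing from these points by the corresponding sides of $L$, with the stable ones in $z\le0$. Glue half-sides that have the same label, preserving $z$.

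By Proposition 3(c), the squares close up around each corner. They form a surface $\widetilde\Sigma$ that retracts to the tree $C_v=\{z=0\}$. Its boundary components correspond to the lines $\ell(v,e)$, one for each edge $e$ at $v$. Such a component lies in $z=-1$ if $e$ ends at $v$, and in $z=1$ if $e$ starts at $v$.

The group $G_v/H_v$ acts on $\widetilde\Sigma$ freely off the vertices, and vertex stabilizers act by rotations. So $X=C_v/G_v$ is a fat graph in the surface $\Sigma=\widetilde\Sigma/G_v$. Each edge has an entrance side and an exit side, so the valences are even. By (1), the corners along $\ell(v,e)$ are moved alternately forward and backward by $h_v$. Since $G_e$ commutes with $h_v$, it translates this line by even amounts. Hence $X$ is admissible.

**Step 2: a covering with group $G_v$.** Let $N^\circ$ and $B^\circ$ be $N(X)$ and $B$ with the vertical orbits removed. Let $\widetilde B^\circ\to B^\circ$ be the covering that unwraps the coordinate $y$.

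For each edge of $X$, choose a lozenge $L$ above it. The corners of $L$ label the two lines missing from $\widetilde B^\circ$. Let $h_v$ act on $\widetilde B^\circ$ by $y\mapsto y\pm1$. Choose the sign so that $h_v$ moves the line labelled $a$ forward exactly when it moves the orbit $a$ forward. By (1), one sign works for both corners. The induced space $G_v\times_{H_v}\widetilde B^\circ$ covers the block. It has one component $\widetilde B_{gL}$ for each lozenge $gL$ in the orbit of $L$.

For one side in each $G_v$-orbit, glue the two walls labelled by that side, using any lift of their gluing map in $N(X)$. By the choice of signs, this lift commutes with $H_v$, which is the stabilizer of the side. So these gluings extend equivariantly. We obtain a regular covering $\widetilde N^\circ\to N^\circ$ with deck group $G_v$. The space $\widetilde N^\circ$ is an $\mathbb R$-bundle over $\widetilde\Sigma$ minus its vertices.

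**Step 3: surgery.** Consider the part of $\widetilde N^\circ$ above a small punctured disc around a corner $a$. It covers a punctured tubular neighbourhood of a vertical orbit, with deck group $\mathrm{Stab}_{G_v}(a)\cong\mathbb Z$. This covering corresponds to a surjection $\mathbb Z^2\to\mathbb Z$. The kernel is generated by a primitive class $\mu$. It is not the fibre class, which maps to $h_v^{\pm1}$.

Do surgery with meridian $\mu$ on each vertical orbit. The covering extends over each new solid torus as its universal cover, adding one line $a'$ for each corner $a$. This kills the loops around the punctures. Since $\widetilde\Sigma$ is simply connected, so is the resulting space $\widetilde P_v$.

The line $a'$ has one stable wall for each stable half-leaf at $a$, so it is not 1-pronged. The orbits in the walls are unchanged by the surgery, so the choice of signs in Step 2 gives (ii).

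**Step 4: gluing the pieces.** Translating by $\Gamma$ defines $\widetilde P_v$ for every $v$. An edge $e$ from $w$ to $v$ labels an exit plane of $\widetilde P_w$ and an entrance plane of $\widetilde P_v$. Both have stabilizer $G_e$. For one edge in each $\Gamma$-orbit, glue the two quotient tori by a linear map inducing the identity of $G_e$. This does not match the fibres, since $H_v\cap H_w=1$. By (F6), for large $\lambda$ we get a model pseudo-Anosov flow $\Psi$ on a closed manifold $M'$.

Lift the gluings equivariantly. They assemble the $\widetilde P_v$ along planes $T_e$, in the pattern of the tree $\mathcal T$. The result is simply connected and covers $M'$ with deck group $\Gamma$. So it is $\widetilde M'$, and $\pi_1(M')=\Gamma$.

**Step 5: the orbit space.** Let $U'_e$ be the set of orbits that meet $T_e$. Let $L'$ be the set of orbits that cross $\widetilde B_L$ from entrance to exit. Every orbit other than the $a'$ meets some plane $T_e$, and between two consecutive planes it crosses one block. This is (iii).

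The plane $T_e$ is transverse to the flow and separates $\widetilde M'$. So it meets each orbit at most once and projects homeomorphically onto $U'_e$. The walls on its two sides meet it in two families of parallel lines of different slopes. One family lies in stable leaves and the other in unstable leaves. Hence $U'_e$ is an increasing union of parallelograms, each of which is a rectangle by (F1). So $U'_e$ is foliated like $\mathbb R^2$, and its columns and rows are the sets $L'$ required by (i).

Each $L'$ is a column of one such region and a row of another. Together with its four boundary lines, it is therefore a foliated square without vertices. These lines are the projections of the four walls of $\widetilde B_L$. Each is an entire half-leaf, by (F3), because it is an $h_v$-invariant initial segment of a half-leaf. At each corner $a$ of $L$, two of the walls bound the quadrant at $a'$ that the block occupies. So $a'$ fills in the vertex between them. Thus $L'$ is a lozenge with the required corners, $U'_e$ is a grid, and (i) holds. ∎

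## 6. Proof of the theorem

We construct a map $D:\mathcal O'\to\mathcal O$ to which Lemma 1 applies.

Let $S_e$ be the set of stable leaves that meet $U_e$. By (F1) it is a line, parametrized by any horizontal of $U_e$. Let $L$ be a lozenge of $C_v$ with corners $a,b$, and put $e=e^-(L)$ and $f=e^+(L)$. Since $L$ is a row of $U_f$ and a column of $U_e$,
$$S_f\text{ is the open interval of }S_e\text{ between }s(a)\text{ and }s(b).\tag{3}$$
Name the corners so that $h_v$ moves $a$ forward. The leaves in $S_f$ are those crossing the open unstable side of $L$ at $a$. So by (F3),
$$h_v\text{ moves every point of }S_f\text{ toward }s(a).\tag{4}$$

Let $Z_e^0\subset S_e$ be the set of leaves that bound the columns of $U_e$. Using (3), define an increasing sequence of $G_e$-invariant subsets of $S_e$ by
$$Z_e^{n+1}=Z_e^0\ \cup\bigcup_{e^-(L)=e}Z^n_{e^+(L)},\qquad\text{and put}\quad Z_e=\bigcup_n Z_e^n .$$
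Every element of $Z_e$ is the stable leaf of a corner.

Define $S'_e$, ${Z'}^n_e$ and $Z'_e$ in the same way in the model. By Proposition 4(i) and (ii), statements (3) and (4) hold there with $a',b'$ in place of $a,b$. Distinct corners have distinct stable leaves by (F3). So the rule
$$\sigma(s(a'))=s(a)$$
is well defined and equivariant, and it maps ${Z'}^n_e$ bijectively onto $Z^n_e$.

**Lemma 5.** *The set $Z_e$ is dense in $S_e$, and $Z'_e$ is dense in $S'_e$.*

*Proof.* The argument is the same for both flows. Suppose an open interval $J\subset S_e$ misses $Z_e$. Let $V$ be the open set of points of $U_e$ whose stable leaves lie in $J$. Then $V$ lies in a column $L_0$ of $U_e$. Put $e_1=e^+(L_0)$. Then $V\subset U_{e_1}$ and $J$ misses $Z_{e_1}$, so $V$ lies in a column $L_1$ of $U_{e_1}$.

Continuing, we get edges $e_n$ and lozenges $L_n\supset V$ such that $L_{n-1}$ is a row and $L_n$ is a column of $U_{e_n}$. So $V$ lies in all the unit squares $L_{n-1}\cap L_n$. These squares are distinct, because the sets $S_{e_{n+1}}$ of stable leaves meeting them strictly decrease. By Proposition 3(b), infinitely many of them are translates of a single square, whose closure is a rectangle. This contradicts Lemma 2. ∎

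**Lemma 6.** *The bijection $\sigma:Z'_e\to Z_e$ is monotone.*

*Proof.* We show by induction on $n$, for all $e$ at once, that $\sigma$ is monotone on ${Z'}^n_e$. For $n=0$ this is Proposition 4(i).

For the inductive step, orient $S'_e$ and $S_e$ so that $\sigma$ is increasing on ${Z'}^0_e$. It suffices to show that $\sigma$ is increasing on the part of ${Z'}^{n+1}_e$ in each complementary interval of ${Z'}^0_e$. In the notation of (3), such an interval is $S'_f$, and the part in question is ${Z'}^n_f$. By induction $\sigma$ is monotone there, so it is enough to test one pair of points.

Take $r\in {Z'}^n_f$. By (4), $h_vr$ lies between $r$ and $s(a')$, while $\sigma(h_vr)=h_v\sigma(r)$ lies between $\sigma(r)$ and $s(a)$. So $\sigma$ is increasing on the pair $r,h_vr$. ∎

By Lemmas 5 and 6, $\sigma$ extends uniquely to homeomorphisms $\sigma_e:S'_e\to S_e$. By density they form an equivariant family, and $\sigma_{e^-(L)}$ agrees with $\sigma_{e^+(L)}$ on the stable leaves that meet $L'$.

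Reversing time exchanges stable with unstable and columns with rows. The same argument therefore gives homeomorphisms $\tau_e$ from the unstable leaves meeting $U'_e$ to those meeting $U_e$, with the same properties. Define homeomorphisms
$$D_e:U'_e\to U_e,\qquad D_e(x)=\sigma_e(s(x))\cap\tau_e(u(x)).$$
Since a stable and an unstable leaf meet at most once, $D_{e^-(L)}=D_{e^+(L)}$ on $L'$. By Proposition 4(iii), the $D_e$ fit together into an equivariant local homeomorphism $D$ on the complement of the points $a'$.

Set $D(a')=a$. On each $L'$, the map $D$ is a product of two interval homeomorphisms, and it sends each side of $L'$ to the corresponding side of $L$. So it is a homeomorphism from $L'$ with its sides and corners onto $L$ with its sides and corners. The lozenges at $a'$ occupy all its quadrants, and they correspond bijectively, with their shared sides, to those at $a$. Hence $D$ is continuous and injective near $a'$.

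Thus $D:\mathcal O'\to\mathcal O$ is equivariant, continuous and locally injective. Proposition 4(ii) supplies the remaining hypothesis of Lemma 1. Therefore $\Phi$ is topologically equivalent to the model flow $\Psi$. ∎

## 7. Consequences

The equivalence carries the transverse tori and the annuli $\{z=0\}$ of the model into $M$. So the transverse JSJ tori and disjoint spines from which the original proof starts are consequences of the theorem. Rigidity also follows.

**Corollary 7.** *Let $\Phi_1$ and $\Phi_2$ be totally periodic pseudo-Anosov flows on $M$ that induce the same orientation of $\mathcal T$. Suppose there is a $\Gamma$-equivariant family of tree isomorphisms $C_v(\Phi_1)\to C_v(\Phi_2)$ matching the corners that $h_v$ moves forward. Then $\Phi_1$ and $\Phi_2$ are equivalent by a homeomorphism isotopic to the identity.*

*Proof.* The isomorphisms match the axes $\ell(v,e)$. These axes and the orientation of $\mathcal T$ determine which lozenges share stable sides and which share unstable sides. So §5 can be carried out with the same model, and the same identification $\pi_1(M')=\Gamma$, for both flows.

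Composing the two equivalences with the model gives an equivalence from $\Phi_1$ to $\Phi_2$ that has a $\Gamma$-equivariant lift. Since $M$ is aspherical, it is homotopic to the identity. Homotopic homeomorphisms of a closed orientable Haken manifold are isotopic [Wa, Theorem 7.1]. ∎

This is the rigidity statement of [BF15, Theorem D′], expressed in the orbit space. The spines correspond to the trees $C_v$, and the stable and unstable vertical annuli determine the orientation of $\mathcal T$.
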